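\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Lib}{\mathcal L}
\newcommand{\hV}{\widehat V}
\newcommand{\lift}{\operatorname{lift}}
\newcommand{\Sat}{\textup{\texttt{Saturate}}}

\title{Enumerating Minimal Directed Steiner Networks\\ for Any Fixed Number of Terminal Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boros, Elbassioni, Gurvich, Khachiyan, and Makino [MFCS 2004], [Discrete Appl.\ Math.\ 2007] studied the enumeration of the minimal arc sets of a digraph that contain a directed path for each of $k$ given source--sink pairs.
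These sets are known as minimal path conjunctions or minimal directed Steiner networks.
They showed that the problem is NP-hard when $k$ is part of the input, and gave a polynomial-delay algorithm that covers $k=2$.
In this paper, we settle the range in between: for every fixed $k$, the problem can be solved in incremental polynomial time.
More precisely, we list the first $i$ solutions of a digraph with $n$ vertices and $m$ arcs in $(n+m+i)^{k^{O(1)}}$ time.
To our knowledge, no output-polynomial algorithm was known even for three pairs.
As a consequence, the minimal strongly connected Steiner subgraphs for any fixed number of terminals can be enumerated in incremental polynomial time.
\end{abstract}

\section{Introduction}

Boros, Elbassioni, Gurvich, Khachiyan, and Makino~\cite{BEGKM04,KBEGM07} investigated a family of enumeration problems that arise in network reliability.
In one of them, a network is operational when each of several sources can reach its own sink.
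The task is to list the minimal operational sets of links, from which the reliability of the network can be computed~\cite{Colbourn}.

Formally, we are given a digraph $D=(V,A)$ and pairs of vertices $(s_1,t_1),\dots,(s_k,t_k)$.
A \emph{directed Steiner network} is a set $T\subseteq A$ that contains a directed $s_i$-$t_i$ path for every $i$.
It is \emph{minimal} if none of its proper subsets has this property.
Directed paths, directed Steiner trees, and strongly connected Steiner subgraphs are all special cases.
The optimization problem is well understood.
Feldman and Ruhl~\cite{FR06} showed that a network of minimum cost can be found in $n^{O(k)}$ time, and finer results can be found in~\cite{FM16,EKPS19}.
Our subject is the corresponding enumeration problem.

\begin{definition}[\textsc{Directed Steiner Network Enumeration}]
Given a digraph $D$ and $k$ pairs $(s_i,t_i)$ of its vertices, output every minimal directed Steiner network exactly once.
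\end{definition}

\begin{table}[t]
\centering\small
\begin{tabular}{l|c|l}
Demands & Number of pairs & Complexity\\\hline
Undirected, arbitrary pairs~\cite{KKW22} & unbounded & polynomial delay\\
Undirected, edge-connectivity requirements~\cite{Nutov09} & unbounded & incremental polynomial\\\hline
Directed, one source~\cite{KS08,KKW22} & unbounded & polynomial delay\\
Directed, two sources, one with a single sink~\cite{KBEGM07} & unbounded & polynomial delay\\
Directed, all ordered pairs of vertices~\cite{KBEG08} & $n(n-1)$ & incremental polynomial\\
Directed, arbitrary pairs~\cite{KBEGM07} & $k\le 2$ & polynomial delay\\
Directed, arbitrary pairs~\cite{KBEGM07} & unbounded & NP-hard\\\hline
Directed, arbitrary pairs [This work] & any fixed $k$ & incremental polynomial
\end{tabular}
\caption{Previous results and our result on the enumeration of minimal Steiner networks.}
\label{tab:results}
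\end{table}

Let $n=|V|$ and $m=|A|$.
The number $N$ of solutions can be exponential in $n$, so running times are expressed in terms of both input and output.
An algorithm is \emph{output-polynomial} if its total time is polynomial in $n+m+N$.
It runs in \emph{incremental polynomial time} if, for every $i$, it has either output $i$ solutions or halted after time polynomial in $n+m+i$.
It has \emph{polynomial delay} if it never works for more than polynomial time in $n+m$ without producing a solution or halting.

Table~\ref{tab:results} collects the known results.
Read and Tarjan~\cite{RT75} enumerated the paths for a single pair.
Kimelfeld and Sagiv~\cite{KS08} obtained polynomial delay for directed Steiner trees, where all pairs share their source.
Kobayashi, Kurita, and Wasa~\cite{KKW22} reduced this to linear delay after preprocessing, and obtained the same bound for arbitrary pairs in undirected graphs.
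Incremental polynomial algorithms are known for undirected networks with higher requirements~\cite{Nutov09} and for strongly connected spanning subgraphs~\cite{KBEG08}.
The closest work to ours is~\cite{BEGKM04,KBEGM07}.
There it is shown that our problem has no output-polynomial algorithm for unbounded $k$ unless $\mathrm P=\mathrm{NP}$.
The same work gives a polynomial-delay algorithm for connecting one source to a single sink and a second source to any set of sinks.
This leaves open the case of a fixed number $k\ge3$ of arbitrary pairs, and we are not aware of any later progress on it.

One reason to suspect hardness for constant $k$ is that minimality can enforce disjointness.
Take a digraph in which no arc enters $u_1$ or $u_2$ and no arc leaves $v_1$ or $v_2$.
Add new vertices $x,y$ and the arcs $(u_2,x)$, $(x,u_1)$, $(v_2,y)$, $(y,v_1)$.
Take these four arcs as pairs, together with $(u_1,v_1)$ and $(u_2,v_2)$.
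Apart from the new arcs, a minimal network is either a $u_1$-$v_2$ path or a vertex-disjoint union of a $u_1$-$v_1$ path and a $u_2$-$v_2$ path.
Deciding whether a solution of the second kind exists is NP-complete~\cite{FHW80}.

\medskip\noindent
\textbf{Our contribution:} We show that the problem is nevertheless tractable for every fixed $k$.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm for \textsc{Directed Steiner Network Enumeration} that, for every $i\ge1$, has either output $i$ solutions or halted within $(n+m+i)^{k^{O(1)}}$ time.
In particular, the problem can be solved in incremental polynomial time for every fixed $k$.
\end{theorem}

Thus, for fixed $k$, one can test in polynomial time whether a given list of minimal networks is complete, and find a missing one if it is not.
The theorem covers every set of demands on a fixed number of terminals.
For example, the pairs $(w_1,w_2),\dots,(w_{k-1},w_k),(w_k,w_1)$ give the minimal strongly connected subgraphs containing $w_1,\dots,w_k$.
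The polynomial in the exponent has large degree, and the algorithm stores the solutions it finds.
Whether polynomial delay or polynomial space is possible remains open.

The algorithm maintains a library of solutions.
It repeatedly selects a bounded number of paths, possibly from different solutions in the library, and completes them to a network.
This resembles the traversal of a solution graph~\cite{SS02} and the generation of matroid circuits from pairs of known circuits~\cite{KBEGM05}.
The obstacle is that the completion may create shortcuts that make the selected paths redundant.
We cannot prevent this, but we show that some choice always yields a solution containing a useful new path of the target network $T$.

If $T$ is acyclic, it consists of boundedly many internally disjoint paths, and these can be learned from both ends one arc at a time.
A strong component $L$ of $T$, however, can have arbitrarily many branch vertices.
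We deal with $L$ by contracting a strongly connected set of $D$ that contains it, and recursing.
If the contracted set meets the rest of $T$, the recursive call reveals a path of $T$ that improves the next choice of this set.
Otherwise, it reveals all of $T$ outside $L$, and we recover $L$ along an ear decomposition in reverse order.
A structure theorem for minimal networks bounds the depth of the recursion.

\section{Preliminaries}\label{sec:prelim}

Digraphs have no loops but may have parallel arcs.
Paths and cycles are directed and simple, and a single vertex is a path.
We write $P[x,y]$ for the subpath of $P$ from $x$ to $y$, and $V(L)$ and $A(L)$ for the vertex set and arc set of a subgraph $L$.
A strongly connected subgraph is \emph{nontrivial} if it has an arc.

The vertices $s_i$ and $t_i$ are \emph{terminals}, and $W$ is the set of terminals, so $|W|\le 2k$.
We allow $s_i=t_i$.
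We say \emph{network} for directed Steiner network and assume that $A$ is a network, since otherwise there is nothing to output.
A network $T$ is also regarded as the spanning subgraph $(V,T)$.
For $H\subseteq A$, let $\hV(H)$ consist of all terminals and all ends of arcs in $H$.
For a network $F$, let $\mu(F)\subseteq F$ be the minimal network obtained by deleting redundant arcs in a fixed order.
The following is immediate from minimality.

\begin{proposition}\label{prop:union}
Let $T$ be a minimal network.
If $P_i$ is any $s_i$-$t_i$ path in $T$ for each $i$, then $T=\bigcup_i A(P_i)$.
In particular, a non-terminal has an entering arc in $T$ if and only if it has a leaving arc in $T$.
\end{proposition}

Let $L$ be a strongly connected subgraph of a minimal network $T$.
A \emph{port} of $L$ is a vertex of $L$ that is a terminal or an end of an arc in $T\setminus A(L)$.

\begin{lemma}\label{lem:ports}
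The set $T\setminus A(L)$ is a union of at most $2k$ paths, and $L$ has at most $2k$ ports.
\end{lemma}
\begin{proof}
Take an $s_i$-$t_i$ path in $T$ for each $i$.
If it misses $L$, keep it.
Otherwise, keep its prefix up to its first vertex in $L$ and its suffix from its last vertex in $L$.
The kept paths use no arc of $L$ and form a network together with $A(L)$.
Hence their union is $T\setminus A(L)$.
Every port is one of the at most $2k$ first and last vertices just mentioned.
\end{proof}

Suppose that $U\subseteq V$ induces a strongly connected subgraph $D[U]$.
The instance $D/U$ is obtained by deleting the arcs of $D[U]$ and identifying $U$ to one vertex $z$, both in the digraph and in the pairs.
Each arc of $D/U$ is identified with the arc of $D$ from which it comes.
A set $X$ of arcs of $D/U$ is a network of $D/U$ exactly when $X\cup A(D[U])$ is a network of $D$.
In that case, we define $\lift_U(X)=\mu(X\cup A(D[U]))$.

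\begin{lemma}\label{lem:lift}
If $X$ is a minimal network of $D/U$, then $\lift_U(X)\setminus A(D[U])=X$.
Thus $X\subseteq\lift_U(X)$, and distinct minimal networks of $D/U$ have distinct lifts.
\end{lemma}
\begin{proof}
The set $\lift_U(X)\setminus A(D[U])$ is a network of $D/U$ contained in $X$.
\end{proof}

\section{The structure of minimal networks}\label{sec:structure}

In this section, we show that after deleting $k^{O(1)}$ vertices from a minimal network, every remaining cycle lies in one of a few simple pieces, which we call ladders.
Closely related ladders were used by Eiben et al.~\cite{EKPS19} to bound treewidth.
Treating the condensation and the strong components separately, with an in-tree and an out-tree in each component, follows Feldmann and Marx~\cite{FM16}.
We give complete proofs, since we need to know exactly how the pieces are attached.

Let $T$ be a minimal network and let $W\subseteq B\subseteq V$.
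A strong component of $T-B$, possibly a single vertex, is \emph{branching} if at least two arcs of $T$ enter it or at least two arcs of $T$ leave it.
Part (b) of the next lemma uses the standard counting argument for consistent shortest paths~\cite{CE06}.

\begin{lemma}\label{lem:branching}
\textup{(a)} Every nontrivial strong component of $T-B$ is entered by at least two arcs of $T$ and left by at least two arcs of $T$.
\textup{(b)} There are at most $|B|^4$ branching components.
\end{lemma}
\begin{proof}
(a) Let $K$ be such a component.
It contains no terminal, so some arc enters it by Proposition~\ref{prop:union}.
If only one does, replace $K$ by a spanning out-tree of $K$ rooted at the head of that arc.
This gives a smaller network, a contradiction.
The argument for leaving arcs is symmetric.

(b) Split each $v\in B$ into a vertex $v^+$ with the leaving arcs of $v$ and a vertex $v^-$ with its entering arcs.
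Then contract each strong component of $T-B$.
The resulting digraph $T^\circ$ is acyclic.
Give its arcs distinct powers of two as weights.
For all distinct $u,v\in B$, choose the unique lightest $u^+$-$v^-$ path, if there is any such path.
The chosen paths, together with the arcs inside the contracted components, form a network.
Hence every arc of $T^\circ$ lies on a chosen path.

Two chosen paths visit their common vertices in the same order, by acyclicity.
They coincide between any two common vertices, by uniqueness.
Consequently, a vertex of $T^\circ$ with two entering arcs is the first common vertex of two chosen paths.
Likewise, a vertex with two leaving arcs is the last common vertex of two chosen paths.
There are at most $2\binom{|B|^2}{2}\le|B|^4$ such vertices.
\end{proof}

A \emph{chain} is a digraph $K$ consisting of
\begin{itemize}
\item vertex-disjoint paths $\sigma_1,\dots,\sigma_g$ with $g\ge2$, each possibly a single vertex, and
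\item for each $i<g$, a path $\varphi_i$ from the last vertex of $\sigma_i$ to the first vertex of $\sigma_{i+1}$, and a path $\beta_i$ from the last vertex of $\sigma_{i+1}$ to the first vertex of $\sigma_i$,
\end{itemize}
where no internal vertex of a $\varphi_i$ or $\beta_i$ lies on any other of these paths.
For $i<j$, the \emph{subchain} $K[i,j]$ consists of $\sigma_i,\dots,\sigma_j$ and the paths $\varphi_\ell,\beta_\ell$ with $i\le\ell<j$.

\begin{definition}[Ladder]
A chain $K$ in a network $T$ is a \emph{ladder in $T$} if it contains no terminal and exactly four arcs of $T\setminus A(K)$ are incident with it.
These are a \emph{left entry} into the first vertex of $\sigma_1$, a \emph{left exit} out of the last vertex of $\sigma_1$, a \emph{right entry} into the first vertex of $\sigma_g$, and a \emph{right exit} out of the last vertex of $\sigma_g$.
\end{definition}

Note that every subchain of a ladder in $T$ is again a ladder in $T$.

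\begin{lemma}\label{lem:chain}
Every nontrivial strongly connected subgraph of a chain is a subchain.
Moreover, a chain has at most two paths from any given vertex to any other.
\end{lemma}
\begin{proof}
A walk can enter $\sigma_i$ only at its first vertex and leave it only at its last vertex.
After leaving, it next meets $\sigma_{i-1}$ or $\sigma_{i+1}$.
So the only cycles are $C_i=\sigma_i\varphi_i\sigma_{i+1}\beta_i$, and $C_i$ meets $C_j$ exactly when $|i-j|\le1$.
A nontrivial strongly connected subgraph is a connected union of cycles, and hence a subchain.

A path can return to $\sigma_i$ after leaving it only if it starts and ends in $\sigma_i$.
Thus the sequence of indices it visits is either monotone, or of the form $i,i\pm1,i$.
The ends of the path determine the first and last index, which leaves at most two possibilities.
\end{proof}

We are now ready for the structure theorem. Put $b=(5k)^7$.

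\begin{theorem}\label{thm:structure}
For every minimal network $T$, there is a set $B$ with $W\subseteq B\subseteq V$ and $|B|\le b$ such that every nontrivial strong component of $T-B$ is a ladder in $T$.
\end{theorem}
\begin{proof}
At most $2k$ strong components of $T$ contain a terminal.
By Lemma~\ref{lem:branching} applied to $W$, at most $(2k)^4$ of the others are nontrivial.
For each nontrivial strong component $C$ of $T$, we construct a set $B_C\subseteq V(C)$ of at most $9(6k)^3$ vertices such that all nontrivial strong components of $C-B_C$ are ladders in $T$.
The set $B_C$ will contain the terminals in $C$.
This suffices, since $B=W\cup\bigcup_C B_C$ has size at most $2k+18k^4\cdot9(6k)^3\le b$.

\smallskip\noindent\emph{Segments.}
Any subgraph of $C$ in which all ports of $C$ are mutually reachable can replace $C$ in $T$.
Hence no arc of $C$ can be deleted while keeping the ports mutually reachable.
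Fix a port $\rho$.
Take an out-tree $O$ and an in-tree $I$ in $C$, both rooted at $\rho$, each containing all ports and having only ports as leaves.
Then $C=O\cup I$.

Let $B_0$ consist of the ports, the vertices of out-degree at least two in $O$, and the vertices of in-degree at least two in $I$.
By Lemma~\ref{lem:ports}, $|B_0|\le6k$.
Cutting the trees at the vertices of $B_0$ divides $O$ into at most $6k$ paths, the \emph{$O$-segments}, and $I$ into at most $6k$ paths, the \emph{$I$-segments}.
A vertex of $C-B_0$ lies on at most one segment of each kind, and every arc of $T$ incident with it belongs to one of these segments.
We use the following observation.

\begin{quote}
$(\dagger)$ If $Q$ is an $I$-segment and $e$ is an arc of $Q[x,y]$ that is not in $O$, then every $x$-$y$ walk in $C$ uses $e$.
The same holds with $O$ and $I$ exchanged.
\end{quote}

Indeed, suppose that some $x$-$y$ walk avoids $e$.
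In $C-e$, the root $\rho$ still reaches all ports through $O$.
If the path in $I$ from a port to $\rho$ uses $e$, then it contains all of $Q$, so it can be rerouted along the walk.
Thus $e$ can be deleted, a contradiction.
The other statement is symmetric.

\smallskip\noindent\emph{Switches.}
A \emph{switch} on an $I$-segment $Q$ is a subpath $Q[u,v]$ that avoids $B_0$, has no internal vertex in $O$, and has its ends on two different $O$-segments.
No arc of a switch belongs to $O$.
We claim that, for distinct $O$-segments $P$ and $P'$, at most two switches on $Q$ lead from $P$ to $P'$.

Suppose that $Q[u_j,v_j]$, $j=0,1,2$, are three such switches, in this order along $Q$.
Both $Q[u_1,u_2]$ and $Q[v_0,v_2]$ contain a switch.
By $(\dagger)$, the vertex $u_2$ precedes $u_1$ on $P$, and $v_2$ precedes $v_0$ on $P'$.
Therefore
\[
Q[u_2,v_2]\;P'[v_2,v_0]\;Q[v_0,u_1]
\]
is a $u_2$-$u_1$ walk in $I\cup P'$.
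Let $e$ be the first arc of $P[u_2,u_1]$.
It is not in $P'$.
It is not in $I$ either, because the only arc of $I$ leaving $u_2$ belongs to a switch.
So the walk avoids $e$, contradicting $(\dagger)$.
This proves the claim.

Define switches on $O$-segments by exchanging $O$ and $I$; the same bound holds by symmetry.
Let $B_C$ consist of $B_0$ and the ends of all switches of both kinds.
Then $|B_C|\le6k+8(6k)^3\le9(6k)^3$.

\smallskip\noindent\emph{Ladders.}
Let $K$ be a nontrivial strong component of $C-B_C$.
Suppose that $K$ meets two $O$-segments.
In the underlying undirected graph of $K$, take a shortest path joining two different $O$-segments.
It has no internal vertex in $O$ and no arc in $O$.
As it avoids $B_0$, it is a directed subpath of one $I$-segment.
Thus it is a switch, whose ends lie in $B_C$, a contradiction.
By symmetry, $K$ meets at most one $I$-segment.
Since $K$ has a cycle, it meets exactly one $O$-segment $P$ and exactly one $I$-segment $Q$.

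Let $P^\circ$ and $Q^\circ$ be obtained from $P$ and $Q$ by deleting their ends, so that $K\subseteq P^\circ\cup Q^\circ$.
Let $\sigma_1,\dots,\sigma_g$ be the maximal common subpaths of $P^\circ$ and $Q^\circ$, in their order along $P$.
Suppose that $Q$ visits $\sigma_i$ before $\sigma_j$ for some $i<j$.
The arc by which $Q$ leaves $\sigma_i$ is not in $O$, by maximality of $\sigma_i$.
But $P$ leads from $\sigma_i$ to $\sigma_j$ without this arc, contrary to $(\dagger)$.
Hence $Q$ visits $\sigma_g,\dots,\sigma_1$ in this order.

Since $K$ has a cycle, $g\ge2$, and $P^\circ\cup Q^\circ$ is a chain with at most four pendant paths.
By Lemma~\ref{lem:chain}, $K$ is a subchain.
It contains no terminal, and all arcs of $T$ incident with it lie on $P$ or $Q$.
Those outside $K$ are the four arcs by which $P$ and $Q$ enter and leave $K$.
Thus $K$ is a ladder in $T$.
\end{proof}

A first consequence is that we can afford to list all paths in a solution.

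\begin{lemma}\label{lem:fewpaths}
A minimal network contains at most $(n+m)^{k^{O(1)}}$ paths.
\end{lemma}
\begin{proof}
Take $B$ from Theorem~\ref{thm:structure}.
A path of $T$ has at most $b$ vertices in $B$ and at most $b+1$ maximal subpaths in $T-B$.
Each of these subpaths meets each of the at most $b^4$ branching components in at most one contiguous piece.
So the path is a concatenation of $O(b^5)$ parts, each of which either lies in a ladder or has only internal vertices of in-degree and out-degree one.
A part of the first kind is determined by its ends and one bit, by Lemma~\ref{lem:chain}.
A part of the second kind is a single vertex or is determined by its first arc and last vertex.
\end{proof}

\section{Enumerating minimal networks by saturation}\label{sec:algorithm}

The algorithm uses the following parameters, all of which are polynomial in $k$:
\[
r_0=b^4+1,\qquad h=b+r_0,\qquad p=k(h+h^4),\qquad c=2k+4p .
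\]
They stay fixed during the recursion.

Each recursive call has its own instance $D=(V,A)$ and its own \emph{library} $\Lib$, a set of minimal networks of that instance.
A path of $D$ is \emph{known} if it has at most one arc or is contained in a member of $\Lib$.
Subpaths of known paths are known.
A \emph{guess} is a pair $(H,Z)$, where $H\subseteq A$ is a union of at most $c$ known paths and $Z$ is a set of at most $c$ vertices.
We put
\[
S(H,Z)=\hV(H)\setminus Z,\qquad
A(H,Z)=H\cup\{e\in A: e\text{ has no end in }S(H,Z)\}.
\]
In other words, the vertices in $S(H,Z)$ may use only the arcs of $H$, and the rest of the digraph is unrestricted.
The procedure is given in Algorithm~\ref{alg:saturate}. The initial call is $\Sat(D,r_0)$.

\begin{algorithm}[t]
\DontPrintSemicolon
\caption{$\Sat(D,r)$, where $r$ is the remaining depth of recursion.}
\label{alg:saturate}
$\Lib\gets\emptyset$\;
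\Repeat{$\Lib$ did not change in this round}{
  Compute the paths that are currently known\;
  \ForEach{guess $(H,Z)$ formed from these paths}{
    \lIf{$A(H,Z)$ is a network}{add $\mu(A(H,Z))$ to $\Lib$}
    \If{$r\ge1$}{
      \ForEach{vertex set $U$ of a strong component of $D-S(H,Z)$}{
        \lForEach{$X\in\Sat(D/U,r-1)$}{add $\lift_U(X)$ to $\Lib$}
      }
    }
  }
}
\Return $\Lib$\;
\end{algorithm}

Only minimal networks are added to a library, so every call terminates.
The last round of a call changes nothing.
Hence the returned library $\Lib$ has the following properties, for every guess $(H,Z)$ formed from paths known with respect to $\Lib$.

\begin{itemize}
\item[\textbf{C1.}] If $A(H,Z)$ is a network, then it contains a member of $\Lib$.
\item[\textbf{C2.}] If $r\ge1$ and $U$ is the vertex set of a strong component of $D-S(H,Z)$, then every network returned by $\Sat(D/U,r-1)$ is contained in a member of $\Lib$.
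\end{itemize}

Solutions are output without waiting for calls to return.
Whenever a call adds a new member to its library, we lift that member through all contractions on the recursion stack.
The result is a minimal network of the input instance, and we output it unless it has been output before.

\begin{lemma}\label{lem:time}
For every $i\ge1$, the algorithm has either output $i$ solutions or halted within $(n+m+i)^{k^{O(1)}}$ time.
\end{lemma}
\begin{proof}
Consider the execution up to the $i$-th output, or the whole execution if there are fewer outputs.
By Lemma~\ref{lem:lift}, distinct members of one library lift to distinct solutions of the input instance.
So every library has at most $i$ members during this period, and every call makes at most $i+1$ rounds.

By Lemma~\ref{lem:fewpaths}, the number of known paths in a round is at most $q=i\,(n+m)^{k^{O(1)}}$.
We list them with polynomial overhead by enumerating, in each member of the library, the paths between each ordered pair of vertices.
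Such paths can be enumerated with $O(n+m)$ delay~\cite{RT75,KKW22}.

A round considers at most $(q+1)^c(n+1)^c$ guesses.
Each guess causes at most $n$ recursive calls and otherwise takes time polynomial in $n+m+i+k$.
The depth of the recursion is at most $r_0$.
Since $c$ and $r_0$ are polynomial in $k$, the bound follows.
\end{proof}

\section{Completeness of the enumeration}\label{sec:complete}

It remains to prove that $\Sat(D,r_0)$ returns every minimal network.
Throughout this section, $\Lib$ is the library returned by a call $\Sat(D,r)$, and ``known'' refers to this library.

\subsection{Recovering paths and strongly connected subgraphs}

A \emph{thread} of a network $T$ is a path of $T$ with at least one arc whose internal vertices are non-terminals of in-degree one and out-degree one in $T$.
The next lemma shows that boundedly many threads can be recovered, even when one strongly connected part of $T$ is completely unknown.

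\begin{lemma}\label{lem:threads}
Let $T$ be a minimal network and let $L$ be a strongly connected subgraph of $T$.
Suppose that $T\setminus A(L)$ is the arc-disjoint union of a set $R$ and at most $p$ threads of $T$, where $R$ is a union of at most $2k$ known paths and no thread has an internal vertex in $L$.
Then some member of $\Lib$ contains $T\setminus A(L)$.
\end{lemma}
\begin{proof}
For each of the threads $Q_j$, let $E_j$ be its longest known prefix and $F_j$ its longest known suffix.
Both have at least one arc.
Call $Q_j$ \emph{open} if it has an arc in neither $E_j$ nor $F_j$.
The \emph{frontier arcs} of an open thread are the arc $e_j$ following $E_j$ and the arc $f_j$ preceding $F_j$, which may coincide.
Let $Y$ be the set of vertices that lie on some open thread $Q_j$ but on neither $E_j$ nor $F_j$.

Let $H$ consist of $R$, the arcs of all $E_j$ and $F_j$, and all frontier arcs.
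Let $Z$ consist of the ports of $L$ and the vertices in $Y\cap\hV(H)$.
Then $H$ is a union of at most $2k+4p$ known paths, and $|Z|\le2k+2p$ by Lemma~\ref{lem:ports}.
So $(H,Z)$ is a guess.
Write $S=S(H,Z)$.

Since $H\subseteq T\setminus A(L)$, every vertex of $L$ in $\hV(H)$ is a port.
Hence $S$ is disjoint from $V(L)\cup Y$.
Each arc of $T\setminus H$ has both ends in $V(L)$ or both ends in $Y$, so $T\subseteq A(H,Z)$.
By \textbf{C1}, some $X\in\Lib$ is contained in $A(H,Z)$.

We claim that $X$ has no frontier arc.
Suppose that $e_j\in X$.
Every vertex of $E_j$ except the first is an internal vertex of $Q_j$ and belongs to $S$.
Thus it is a non-terminal whose only arcs in $A(H,Z)$ are its two arcs on $Q_j$.
Applying Proposition~\ref{prop:union} to $X$ at these vertices, from the last one backward, shows that $X$ contains $E_j$.
Then $E_j$ followed by $e_j$ is known, contrary to the choice of $E_j$.
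The case $f_j\in X$ is symmetric.

Now take an $s_i$-$t_i$ path in $X$ and a maximal nonempty run of its arcs outside $H$.
Let $v$ be an end of this run.
It is a terminal or an end of an arc in $X\cap H$, so $v\in\hV(H)$.
It is also an end of an arc in $A(H,Z)\setminus H$, so $v\notin S$.
Therefore $v\in Z$.
The vertices of $Y$ are non-terminals whose only arcs in $H$ are frontier arcs, so $v\notin Y$ by the claim.
Hence both ends of the run lie in $L$, and the run can be replaced by a path in $L$.

It follows that $(X\cap H)\cup A(L)$ is a network.
It is contained in $T$ and so equals $T$.
Thus $T\setminus A(L)\subseteq X$.
\end{proof}

Applying this lemma once for each ear lets us recover $L$ as well.
After each step, everything recovered so far lies in a single member of the library, so the guesses do not grow.

\begin{lemma}\label{lem:ears}
Let $T$ be a minimal network and let $L$ be a strongly connected subgraph of $T$.
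If some member of $\Lib$ contains $T\setminus A(L)$, then $T\in\Lib$.
\end{lemma}
\begin{proof}
Every strongly connected digraph has an ear decomposition~\cite{BG09}.
That is, there are strongly connected subgraphs $L_0\subset L_1\subset\dots\subset L_d=L$ such that $L_0$ is a single vertex and $L_j$ is obtained from $L_{j-1}$ by adding an ear.
An ear is a path with both ends in $L_{j-1}$, or a cycle through one vertex of $L_{j-1}$, whose arcs and other vertices are new.
We show by downward induction on $j$ that some member of $\Lib$ contains $T\setminus A(L_j)$.
This holds for $j=d$ by assumption.

Suppose that it holds for some $j\ge1$.
By Lemma~\ref{lem:ports}, $R=T\setminus A(L_j)$ is a union of at most $2k$ paths, and these paths are known.
Cut the $j$-th ear at those of its new vertices that are ports of $L_j$.
This gives at most $2k+1\le p$ pieces.
The internal vertices of the pieces are non-terminals outside $L_{j-1}$, with in-degree and out-degree one in $T$.
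No piece is a cycle, since no path between terminals could use its arcs.
So the pieces are threads, and Lemma~\ref{lem:threads} applied to $L_{j-1}$ completes the step.

For $j=0$, we obtain a member of $\Lib$ that contains $T$. It equals $T$ by minimality.
\end{proof}

\subsection{Contraction simplifies networks}

The following measure controls the depth of the recursion.

\begin{definition}[$r$-simple network]
Let $0\le r\le r_0$.
A minimal network $T$ is \emph{$r$-simple} if there is a set $B$ with $W\subseteq B\subseteq V$ and $|B|\le h-r$ such that the following holds.
\begin{itemize}
\item If $r=0$, then $T-B$ is acyclic.
\item If $r\ge1$, then $T$ has a strong component $L$ such that at most $r-1$ nontrivial strong components of $T-B$ lie outside $L$, and each of them is a ladder in $T$. We call $L$ a \emph{center} of $T$.
\end{itemize}
\end{definition}

By Theorem~\ref{thm:structure} and Lemma~\ref{lem:branching}, every minimal network is $r_0$-simple.

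We will contract a set $U$ that contains a center but may also cut the other ladders into many pieces.
The point of the next lemma is that, if a minimal network retains two pieces of the same ladder, then both lie in the strong component of the contracted vertex.

\begin{lemma}\label{lem:lower}
Let $T$ be $r$-simple with $r\ge1$ and center $L$.
Let $U\supseteq V(L)$ be such that $D[U]$ is strongly connected.
Then every minimal network $X$ of $D/U$ with $X\subseteq T$ is $(r-1)$-simple.
\end{lemma}
\begin{proof}
Let $B$ be the set from the definition, and let $K_1,\dots,K_d$ with $d\le r-1$ be the nontrivial strong components of $T-B$ outside $L$.
Let $z$ be the contracted vertex and put $B'=(B\setminus U)\cup\{z\}$.
This set contains the terminals of $D/U$, and $|B'|\le h-(r-1)$.
Call the nontrivial strong components of $X-B'$ \emph{cells}.

Since $X-B'$ is a subgraph of $T-B-V(L)$, each cell is a strongly connected subgraph of some $K_a$.
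By Lemma~\ref{lem:chain}, it is a subchain of $K_a$, and hence a ladder in $T$.
By Lemma~\ref{lem:branching}(a) applied to $X$ and $B'$, its two entries and two exits all belong to $X$.
Thus every cell is a ladder in $X$.
If $d=0$, there are no cells and we are done.
Assume that $d\ge1$, so $r\ge2$.
Let $L_z$ be the strong component of $X$ containing $z$.

\smallskip\noindent
\emph{Claim.} If some $K=K_a$ contains two different cells, then both lie in $L_z$.

\smallskip\noindent
\emph{Proof of the claim.}
Write the cells as $K'=K[i,j]$ and $K''=K[i',j']$ with $j<i'$.
Let $M$ be the set of vertices of $K[j,i']$ outside $\sigma_j$ and $\sigma_{i'}$.
Then $M$ avoids $B$, and in particular contains no terminal.
The following arcs all belong to $K[j,i']$: the right entry and right exit of $K'$, the left entry and left exit of $K''$, and every arc of $T$ incident with $M$.

We use $\to$ for reachability in $X$ and $\Rightarrow$ for reachability in $X-B'$.
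The right exit of $K'$ lies on a path of $X$ between terminals.
Follow this path from that arc until it first reaches a vertex outside $M\setminus U$.
This vertex is $z$, or lies in $K'$ or $K''$.
It cannot lie in $K'$, since $K'$ is a strong component of $X-B'$ and does not contain its own exit.
So $K'\to z$ or $K'\Rightarrow K''$.
Following the left exit of $K''$ forward in the same way, and the two entries backward, we obtain altogether
\begin{align*}
K'\to z\ &\text{ or }\ K'\Rightarrow K'', & z\to K''\ &\text{ or }\ K'\Rightarrow K'',\\
K''\to z\ &\text{ or }\ K''\Rightarrow K', & z\to K'\ &\text{ or }\ K''\Rightarrow K'.
\end{align*}
As the cells are different, $K'\Rightarrow K''$ and $K''\Rightarrow K'$ do not both hold.
By symmetry, assume that the latter fails.
Then the second line gives $K''\to z\to K'$.
The first line gives $K'\to K''$, either within $X-B'$ or through $z$.
Hence both cells lie in $L_z$, which proves the claim.

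\smallskip
By the claim, each $K_a$ contains at most one cell outside $L_z$.
If some $K_a$ contains no cell outside $L_z$, then at most $d-1$ cells lie outside $L_z$, and we take $L_z$ as the center of $X$.
Otherwise, the claim shows that each $K_a$ contains exactly one cell.
We then take as center the strong component of $X$ that contains the cell in $K_1$.
In both cases, at most $d-1\le r-2$ cells lie outside the center.
\end{proof}

\subsection{Recovering the network outside its center}

We next show that the algorithm tries a set $U$ that contains the center of $T$ and avoids the rest of $T$.
We choose the guess that covers as much as possible of a route for each pair.
If the resulting set $U$ still met the rest of $T$, the recursive call would produce a better guess.

\begin{lemma}\label{lem:center}
Let $r\ge1$, and suppose that $\Sat(D',r-1)$ returns all $(r-1)$-simple networks of every instance $D'$ with $k$ pairs.
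If $T$ is an $r$-simple network of $D$ with center $L$, then some member of $\Lib$ contains $T\setminus A(L)$.
\end{lemma}
\begin{proof}
For each $i$, choose an $s_i$-$t_i$ walk in $T$ of the form $E_iM_iF_i$, where $E_i$ and $F_i$ are known paths and the walk $M_i$ has as few arcs as possible.
Such a choice exists because single vertices are known.
Put
\[
H=\Bigl(\bigcup_i \bigl(A(E_i)\cup A(F_i)\bigr)\Bigr)\setminus A(L),
\]
and let $Z$ be the set of ports of $L$.
A path of $T$ meets the strong component $L$ in at most one contiguous piece.
So $H$ is a union of at most $4k\le c$ known paths, and $(H,Z)$ is a guess.
The set $S=S(H,Z)$ equals $\hV(H)\setminus V(L)$.
It therefore contains every terminal outside $L$, and every vertex of an $E_i$ or $F_i$ outside $L$.

Let $U$ be the vertex set of the strong component of $D-S$ that contains $L$, and let $z$ be the contracted vertex of $D/U$.
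Lemma~\ref{lem:lower}, the assumption on $\Sat$, and \textbf{C2} give the following.
\begin{quote}
$(*)$ Every minimal network $X$ of $D/U$ with $X\subseteq T$ is contained in a member of $\Lib$.
\end{quote}
Let $Y=(U\cap\hV(T))\setminus V(L)$.
As $Y$ avoids $S$ and $V(L)$, it contains no terminal and no vertex of any $E_i$ or $F_i$.

\smallskip\noindent
\emph{Claim.} $Y=\emptyset$.

\smallskip\noindent
\emph{Proof of the claim.}
Suppose not.
Call a pair $i$ \emph{blocked} if $T-Y$ has no $s_i$-$t_i$ path.
Deleting $Y$ removes an arc of $T$, so some pair is blocked.
Since $L$ is a strongly connected subgraph of $T-Y$, for a blocked pair $i$ either $L$ does not reach $t_i$ in $T-Y$, or $s_i$ does not reach $L$ in $T-Y$.
We assume that the former holds for some blocked pair.
The other case is handled by the same argument with all directions reversed and with $E_i$ in place of $F_i$.

Let $J\neq\emptyset$ be the set of blocked pairs $i$ for which $L$ does not reach $t_i$ in $T-Y$.
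For $i\in J$, define
\[
N_i=\{y\in Y: T\text{ has a $y$-$t_i$ path with no other vertex in }Y\}.
\]
Choose $\ell\in J$ such that $N_\ell$ is inclusion-wise minimal among these sets.
The walk $E_\ell M_\ell F_\ell$ meets $Y$, because $\ell$ is blocked.
Let $y^*$ be its last vertex in $Y$.
Then $y^*\in N_\ell$.
Moreover, $y^*$ occurs on $M_\ell$ strictly before its end, since $E_\ell$ and $F_\ell$ avoid $Y$.

Let $T^*$ consist of the arcs of $T\setminus A(D[U])$ whose tails in $D$ are not in $N_\ell\setminus\{y^*\}$.
We check that $T^*$ is a network of $D/U$.
\begin{itemize}
\item If $i$ is not blocked, then an $s_i$-$t_i$ path in $T-Y$ gives an $s_i$-$t_i$ walk in $T^*$.
\item If $i$ is blocked, take an $s_i$-$t_i$ path of $T$. Its prefix up to its first vertex in $Y$ gives a walk from $s_i$ to $z$ in $T^*$. It remains to connect $z$ to $t_i$.
\item If $i$ is blocked and $i\notin J$, then a path from $L$ to $t_i$ in $T-Y$ gives a walk from $z$ to $t_i$ in $T^*$.
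\item If $i\in J$, then $N_i\not\subseteq N_\ell\setminus\{y^*\}$ by the choice of $\ell$. Take $y\in N_i$ outside $N_\ell\setminus\{y^*\}$. The path witnessing $y\in N_i$ gives a walk from $z$ to $t_i$ in $T^*$.
\end{itemize}

Let $X\subseteq T^*$ be a minimal network of $D/U$, and take a path of $X$ for the pair $\ell$.
It passes through $z$, since $\ell$ is blocked and $Y\subseteq U$.
Also $t_\ell\notin U$, since a terminal in $U$ lies in $L$, whereas $\ell\in J$.
Viewed in $D$, the part of this path after $z$ is a path $F$ of $T$ from some $u\in U$ to $t_\ell$, with no other vertex in $U$.
We have $u\in V(L)\cup Y$, and $u\notin V(L)$ because $\ell\in J$.
Hence $u\in N_\ell$.
The first arc of $F$ belongs to $T^*$, so $u=y^*$.

By $(*)$, the path $F$ is known.
Now follow $E_\ell$, then $M_\ell$ up to $y^*$, and then $F$.
This $s_\ell$-$t_\ell$ walk in $T$ has a shorter middle part than the chosen one, a contradiction.
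The claim is proved.

\smallskip
The set $T\setminus A(D[U])$ is a network of $D/U$.
Let $X$ be a minimal network of $D/U$ contained in it.
By the claim, every terminal in $U$, and every end in $U$ of an arc of $X$, lies in $L$.
Therefore $X\cup A(L)$ is a network of $D$.
It is contained in $T$ and so equals $T$.
Thus $T\setminus A(L)\subseteq X$, and $(*)$ completes the proof.
\end{proof}

We can now combine the three steps.

\begin{theorem}\label{thm:complete}
For $0\le r\le r_0$, the library returned by $\Sat(D,r)$ contains every $r$-simple network of $D$.
\end{theorem}
\begin{proof}
We use induction on $r$, for all instances with $k$ pairs simultaneously.

Let $T$ be $0$-simple, and let $B$ be the set from the definition.
All strong components of $T-B$ are single vertices.
Add the branching ones to $B$ to obtain $B^*$.
By Lemma~\ref{lem:branching}, $|B^*|\le h+h^4$.
Every vertex outside $B^*$ is a non-terminal of in-degree and out-degree at most one.
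Choose an $s_i$-$t_i$ path in $T$ for each $i$, and cut these paths at the vertices of $B^*$.
This gives at most $k|B^*|\le p$ threads, which cover $T$ by Proposition~\ref{prop:union}.
Two of these threads that share an arc coincide.
Apply Lemma~\ref{lem:threads} with $R=\emptyset$ and with $L$ the single vertex $s_1$.
It yields a member of $\Lib$ that contains $T$, and hence equals $T$.

Now let $r\ge1$, and let $T$ be $r$-simple with center $L$.
By the induction hypothesis and Lemma~\ref{lem:center}, some member of $\Lib$ contains $T\setminus A(L)$.
Lemma~\ref{lem:ears} then gives $T\in\Lib$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run $\Sat(D,r_0)$ with the output rule of Section~\ref{sec:algorithm}.
Every output is a minimal network, and none is repeated.
Every minimal network is $r_0$-simple, so by Theorem~\ref{thm:complete} it enters the library of the initial call and is output.
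The time bound is Lemma~\ref{lem:time}.
\end{proof}

\end{document}
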